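# Finite-dimensional black boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decorated corelation records only what a network shows at its terminals. We determine when this record is finite, in the sense that all $n$-terminal networks built from a given stock of components can be described by a number of real parameters depending only on $n$. When hidden signals are integrated out, the record is finite exactly for independent products of a Gaussian model and a finite-state model. This holds for arbitrary continuous nonnegative energies on any Polish signal space. When hidden scalar potentials are found by minimising a convex passive energy, it is finite exactly for quadratic forms and for submodular cut energies, and three terminals decide the matter. For nondegenerate analytic systems near a steady state, it is finite exactly for cascades of linear systems, up to a change of coordinates.

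## 1. Introduction

Three resistors with conductances $t_1,t_2,t_3$ meet at a hidden node. If their outer ends are held at potentials $x_1,x_2,x_3$, they dissipate the power
$$\min_y\sum_i t_i(x_i-y)^2=\sum_{i<j}\frac{t_it_j}{t_1+t_2+t_3}(x_i-x_j)^2 .$$
The hidden node has disappeared, leaving an expression of the kind we began with. We can therefore repeat the step, and three numbers describe any three-terminal resistor network, however large.

Fong introduced decorated corelations to make such forgetting part of composition [Fon18]. His aim was efficiency: a composite should not have to carry the interiors of all its factors. In his two examples, matrices and linear relations, the size of a decoration is indeed bounded in terms of the boundary. The construction does not guarantee this, though. Replace the squares above by fourth powers. The black box is still a function of the terminal potentials alone, but larger networks keep producing new kinds of function. For which components does black boxing really compress?

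Fix a space $X$ of signals and a set $\Gamma$ of components. A component with $k$ terminals is an energy $E\colon X^k\to[0,\infty)$. A network attaches components to nodes, each with an adjustable positive strength, and its energy $H$ is the weighted sum. Write $x$ for the terminal signals and $y$ for the hidden ones. There are two standard rules for forming the black box:
$$\blacksquare H(x)=-\log\int e^{-H(x,y)}\,d\mu(y)\quad\text{(marginalisation)},\qquad \blacksquare H(x)=\inf_yH(x,y)\quad\text{(minimisation)}.$$
In the first, each hidden signal is integrated against a fixed probability measure $\mu$.

Call $\Gamma$ **compressible** if, for each $n$, the $n$-terminal black boxes span a finite-dimensional vector space. The linearity in this definition costs nothing. When the span is infinite-dimensional, no finite list of parameters depending continuously on the strengths can determine the black box (Proposition 2.1).

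Marginalisation is the rule of statistical mechanics and of graphical models. Two compressible cases are familiar. If $X$ is finite, the functions $e^{-H}$ are matrices. If $\mu$ is Gaussian and the energies are quadratic, we are back in linear algebra. Our main theorem says that every compressible case is assembled from these two.

To state it, define a **load** to be a function $u(x)=H(x,a)$, obtained from the energy of a network by fixing the signals at all nodes but one. The zero function is a load. Write $\mu_u$ for the probability measure proportional to $e^{-u}\mu$.

**Theorem 1.1.** *Let $X$ be a Polish space, $\mu$ a Borel probability measure of full support, and $\Gamma$ a finite set of continuous components. Then $\Gamma$ is compressible under marginalisation if and only if there are a finite set $C$ and continuous maps $T\colon X\to\mathbb R^d$ and $c\colon X\to C$ such that*

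*(a) every component has the form*
$$E(x_1,\dots,x_k)=\sum_i u_i(x_i)+\sum_{i<j}\langle Tx_i,A_{ij}Tx_j\rangle+h(cx_1,\dots,cx_k)$$
*for some functions $u_i,h$ and matrices $A_{ij}$;*

*(b) for every load $u$, under $\mu_u$ the random vector $T$ is Gaussian and independent of $c$.*

No linear or smooth structure on $X$ is assumed; the theorem produces the linear structure. If the interactions distinguish all signals, then $(T,c)$ is injective, and each component is a quadratic polynomial in the $Tx_i$ plus a function of the $cx_i$ (Corollary 4.2).

Minimisation is the rule for circuits [BF18]. Here $X=\mathbb R$. Call a component **passive** if it is convex, vanishes at $0$, and is unchanged when a constant is added to all potentials. A passive component is a **cut energy** if
$$E(x)=\int_{\mathbb R}h(\{i:x_i>s\})\,ds,\qquad h(S)=E(1_S).$$
These are the Lovász extensions of the nonnegative submodular functions that vanish on the empty and full sets [Lov83]. The basic example is $|x_1-x_2|$.

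**Theorem 1.2.** *For any set $\Gamma$ of passive components, the following are equivalent under minimisation.*

1. *$\Gamma$ is compressible.*
2. *The three-terminal black boxes span a finite-dimensional space.*
3. *All members of $\Gamma$ are quadratic forms, or all are cut energies.*

Systems without an energy, such as reaction networks, are black boxed by passing to steady states [BP17]. Here one new phenomenon appears: a linear system may drive another through polynomial terms, provided nothing is fed back. Section 6 gives the precise definitions.

**Theorem 1.3.** *A nondegenerate set of analytic flow components is compressible near a common equilibrium if and only if, after a change of coordinates for signals and flows, it is a cascade of linear systems.*

The closest earlier results concern particular resistor laws. Klimm, Pfetsch, Raber and Skutella proved that three-terminal gas networks have no equivalent networks of bounded size [KPRS23]. Chen extended this to the energies $|x_1-x_2|^p$ with $1<p<\infty$, $p\ne2$ [Che26]. Theorem 1.2 settles this reduction problem for all passive two-terminal laws (Corollary 7.1). Van der Schaft, Besselink and Huijzer give conditions for Kron reduction when the reduced network may use new laws [SBH24].

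On the positive side, bounded reduction for cuts is due to Hagerup, Katajainen, Nishimura and Ragde [HKNR98], and the hypergraph category underlying Gaussian and quadratic models is axiomatised in [SZPS24]. Theorem 1.1 is similar in spirit to the Darmois–Koopman–Pitman theorem on sufficient statistics [Koo36]. That theorem concerns products of likelihoods and leads to arbitrary exponential families. Hiding nodes is what narrows the answer to two kinds.

**Outline.** Section 2 sets up the categories and justifies the definition of compressibility. We prove Theorem 1.1 in §3 and §4, Theorem 1.2 in §5, and Theorem 1.3 in §6. Examples follow in §7. One analytic lemma is proved in the appendix.

## 2. Background

### Networks

A **network** on a finite set $N$ of nodes is a finite list of triples $(E_e,f_e,t_e)$. Here $E_e\in\Gamma$ has $k_e$ terminals, $f_e\colon\{1,\dots,k_e\}\to N$ is any function, and $t_e>0$ is the **strength**. The energy of the network is $H(x)=\sum_et_eE_e(x\circ f_e)$. Forgetting the strengths leaves the **shape**. Given a set $B\subseteq N$ of terminals, eliminating the other nodes gives a function $\blacksquare H$ on $X^B$.

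Write $S(B)$ for the set of all black boxes on $B$, and $V_B$ for the span of $S(B)$ and the constants. We write $V_n$ when $B=\{1,\dots,n\}$.

### Black boxes as decorated corelations

Black boxes are closed under three operations: addition, renaming variables along any function $B\to B'$, and further elimination. Renaming can merge terminals or add unused ones. Elimination may be done in stages, and it commutes with renaming the surviving variables.

Thus $S$ is a lax symmetric monoidal functor $(\mathrm{FinSet};\mathrm{Inj}^{\mathrm{op}},+)\to(\mathrm{Set},\times)$, with functions acting by renaming and reversed injections by elimination. By the main theorem of [Fon18], any such functor gives a hypergraph category.

| The hypergraph category $S\mathrm{Corel}$ | |
|---|---|
| **objects** | finite sets |
| **morphisms** | jointly surjective cospans with a black box on the apex, up to isomorphism |
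| **composition** | glue, add energies, and eliminate the nodes no longer reached from the feet |
| **monoidal product** | disjoint union, adding energies |

Theorems 1.1 and 1.2 say when the decorations of this category are finite-dimensional. The proofs use only the three closure properties.

### Finitely many parameters

A **reading** is the value of a function at a point or, for germs, a Taylor coefficient. A **test** is a finite linear combination of readings. We often use the following elementary fact. If $V$ is finite-dimensional and every test vanishing on $V$ vanishes on $f$, then $f\in V$. In particular, $V$ is closed under pointwise (or coefficientwise) limits.

A **summary** in $\mathbb R^r$ assigns a vector to each $n$-terminal network, continuously in the strengths for each fixed shape, so that networks with equal vectors have equal black boxes. The next proposition holds for all three rules of elimination. The dimension count for its last assertion appears, for power laws, in [Che26].

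**Proposition 2.1.** *A summary in $\mathbb R^r$ exists if and only if the $n$-terminal black boxes span a space of dimension at most $r$. If the dimension exceeds $r$ and $\Gamma$ is countable, some $n$-terminal black box is not realised by any network with at most $r$ components.*

*Proof.* For a fixed shape, each reading is locally Lipschitz in the strengths: it is concave for marginalisation and minimisation, and rational for steady states. If the dimension is at most $r$, then $r$ suitable readings form a summary.

Suppose the dimension exceeds $r$. Let $B_H(s)$ be the black box of $H$ with all strengths multiplied by $s>0$. Its readings are smooth in $s$ and tend to $0$ as $s\to0$. So a test that kills every derivative $B_H'(s)$ kills every black box. We can therefore choose networks $H_0,\dots,H_r$, numbers $s_0,\dots,s_r$, and readings $\rho_0,\dots,\rho_r$ such that the matrix $(\rho_iB'_{H_j}(s_j))$ is invertible.

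Connecting these networks in parallel gives the black box $\sum_jB_{H_j}(s_j)$. By the inverse function theorem, its $r+1$ readings map a neighbourhood of $(s_0,\dots,s_r)$ bijectively onto an open subset of $\mathbb R^{r+1}$. A summary would inject that neighbourhood continuously into $\mathbb R^r$, contradicting invariance of domain.

Finally, networks with at most $r$ components have countably many shapes, each with at most $r$ strengths. Their readings fill only a null subset of $\mathbb R^{r+1}$. ∎

## 3. Hidden nodes and cumulants

In this section and the next, $X,\mu,\Gamma$ are as in Theorem 1.1, and we eliminate by marginalisation. Black boxes are nonnegative, and they are continuous by dominated convergence.

**Proof strategy.** Elimination is nonlinear, but its derivatives at zero strength are multilinear: they are cumulants. We show here that finite-dimensional spaces $V_n$ are closed under these operations. In §4, the interactions of order three and higher define a finite-dimensional algebra with an invariant inner product. This algebra has finitely many ideals, which give the finite set $C$. What remains has no higher cumulants, and so is Gaussian.

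We first pass from integer multiplicities to real ones. The lemma also shows that allowing only unit strengths would not change the notion of compressibility.

**Lemma 3.1.** *Let $F_1,\dots,F_m\colon X^N\to[0,\infty)$ be continuous and let $B\subseteq N$. If a finite-dimensional space $V$ of functions on $X^B$ contains $\blacksquare\sum t_iF_i$ for all nonnegative integers $t_i$, then it does so for all nonnegative reals $t_i$.*

*Proof.* Treating one coefficient at a time, it suffices to consider $F_0+tF_1$ with $F_0,F_1\ge0$. Take a test $\sum c_j\delta_{x_j}$ vanishing on $V$, and put
$$Z_j(t)=\int e^{-F_0(x_j,y)-tF_1(x_j,y)}\,d\mu(y),\qquad g(t)=\sum_jc_j\log Z_j(t).$$
The function $g$ vanishes at the nonnegative integers, so $g'$ has a zero in every interval $(n,n+1)$.

Each $Z_j$ and $Z_j'$ is bounded and holomorphic on $\operatorname{Re}t>1$, and hence so is $g'\prod_jZ_j$. The zeros just found violate the Blaschke condition for this half-plane, so this function vanishes identically. Thus $g=0$ on $(1,\infty)$, and then on $[0,\infty)$ by analyticity and continuity. ∎

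A **section** of a function on $X^n$ is a function on $X$ obtained by fixing all variables but one.

**Lemma 3.2.** *If $V_n$ is finite-dimensional, the sections of its elements span a finite-dimensional space.*

The proof is in the appendix.

Call $\Gamma$ **tempered** if there is a continuous $U\ge1$, with all moments finite under $\mu$, such that every component is bounded by $M\prod_iU(x_i)^M$ for some $M$. We shall reduce to this case at the end of §4. Jensen's inequality gives $0\le\blacksquare H(x)\le\int H(x,y)\,d\mu(y)$, so every element of every $V_n$ then obeys a bound of the same kind.

**Lemma 3.3.** *Suppose $\Gamma$ is tempered and $V_2$ is finite-dimensional. Let $L$ be the span of the sections of $V_2$.*

*(i) We have $V_n\subseteq L^{\otimes n}$ for every $n$. In particular, $\Gamma$ is compressible.*

*(ii) For $F_1,\dots,F_m\in V_N$ and $B\subseteq N$, the joint cumulant $\kappa(F_1,\dots,F_m)$, taken over the variables outside $B$, lies in $V_B$.*

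*Proof.* We first prove (ii) when $V_B$ is finite-dimensional. By multilinearity we may assume the $F_i$ are black boxes. By Lemma 3.1, $\blacksquare\sum t_iF_i\in V_B$ for all $t_i\ge0$. Up to sign, the cumulant is the one-sided derivative $\partial_{t_1}\cdots\partial_{t_m}$ of this function at $0$. It is a pointwise limit of difference quotients, so it lies in $V_B$.

The space $L$ is finite-dimensional by Lemma 3.2. Let $F(x,y)\in V_n$, where $x$ is a single variable, and let $\lambda$ be a test on $X$ vanishing on $L$. By the case just proved,
$$\int F(x,y)\,d\mu(y)\in V_1\subseteq L,\qquad \operatorname{Cov}_y\big(F(x,y),F(x',y)\big)\in V_2 .$$
Applying $\lambda$ and $\lambda\otimes\lambda$ shows that $y\mapsto\lambda F(\cdot,y)$ has mean and variance zero. It is continuous and $\mu$ has full support, so it vanishes. Thus all sections of $F$ lie in $L$. This proves (i), and (ii) now follows for every $B$. ∎

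## 4. Separating the Gaussian and finite parts

Assume for now the hypotheses of Lemma 3.3. Give $L$ the inner product of $L^2(\mu)$, and let $L_0$ be its subspace of functions with mean zero. Define the space of **pure interactions** by
$$I_n=V_n\cap L_0^{\otimes n}.$$

By Lemma 3.3, $V_n$ is stable under averaging over any one variable. Hence every element of $V_n$ is a sum of pure interactions on subsets of its variables; this is its Hoeffding decomposition. Pure interactions are closed under permuting variables. They are also closed under **contraction**, which multiplies two of them and integrates over their shared variables, because a contraction is a covariance.

In particular, $I_2$ is an algebra of operators on $L_0$ that is closed under transposition. Let $W\subseteq L_0$ be the sum of the ranges of its elements. If $K_1,\dots,K_r$ is a basis of $I_2$, then $\sum K_jK_j^{\mathsf T}$ has range $W$. The orthogonal projection $\Pi$ onto $W$ is a polynomial without constant term in this operator, so $\Pi\in I_2$.

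For $F\in I_n$ with $n\ge2$, regard $F$ as a map $L_0^{\otimes(n-1)}\to L_0$. It has the same range as $FF^{\mathsf T}\in I_2$. Therefore $I_n\subseteq W^{\otimes n}$.

We identify $F\in W^{\otimes n}$ with the multilinear form $F[w_1,\dots,w_n]=\int F\prod_i w_i(x_i)\,d\mu(x)$ on $W$. With $\tau x=\Pi(x,\cdot)\in W$, we have
$$w(x)=\langle w,\tau x\rangle,\qquad F(x_1,\dots,x_n)=F[\tau x_1,\dots,\tau x_n].$$
Apply Lemma 3.3(ii) to the functions $\Pi(x_i,y)$ and to any number of copies of a function $v(y)$ in $V_1$. This shows that, for $m\geq 2$, the form
$$(w_1,\dots,w_m)\longmapsto\kappa(v,\dots,v,w_1,\dots,w_m)\quad\text{belongs to } I_m.\tag{1}$$

Now set
$$G=\{w\in W: F[w,\cdot,\dots,\cdot]=0\text{ for all }F\in I_n,\ n\ge3\},$$
and let $D$ be the orthogonal complement of $G$ in $W$. Contracting an element of $I_n$ with $K\in I_2$ along one variable gives another element of $I_n$. So $K$ and $K^{\mathsf T}$ both preserve $G$. Consequently
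$$I_2\subseteq(G\otimes G)\oplus(D\otimes D),\qquad I_n\subseteq D^{\otimes n}\quad(n\ge3).\tag{2}$$

The next lemma is the heart of the proof. Its treatment of ideals follows the classical decomposition of an algebra with an invariant inner product.

**Lemma 4.1.** *Let $\sigma x$ be the orthogonal projection of $\tau x$ onto $D$. The map $\sigma\colon X\to D$ takes finitely many values.*

*Proof.* Consider all bilinear maps $\beta\colon D\times D\to D$ of the form
$$\langle w,\beta(u,v)\rangle=F[w,u,v,w_4,\dots,w_n],\qquad F\in I_n,\quad n\ge3,\quad w_j\in W.$$
The corresponding family of trilinear forms is closed under permuting $w,u,v$. Let $\mathfrak A$ be the smallest vector space of maps $X\to D$ that contains $\sigma$ and the constants and is closed under every $\beta$, applied pointwise.

*The space $\mathfrak A$ is finite-dimensional.* It is spanned by $\sigma$, the constants, and their iterated products. Let $f$ be an iterated product. Contracting the forms that occur in it gives an $F\in I_n$, with $n\ge3$, and vectors $v_j\in W$ such that
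$$\langle w,f(x)\rangle=F[w,\tau x,\dots,\tau x,v_1,\dots,v_l].$$
Here $\tau x$ may replace $\sigma x$ by (2). Merging terminals shows that $F(z,x,\dots,x,z_1,\dots,z_l)$ lies in $V_{l+2}\subseteq L^{\otimes(l+2)}$. Integrating it against $w(z)\prod_j v_j(z_j)$ gives $\langle w,f(\cdot)\rangle\in L$. Hence $\mathfrak A\subseteq L\otimes D$.

*It has finitely many ideals.* An ideal is a subspace $J$ with $\beta(J,\mathfrak A)\subseteq J$ for every $\beta$. Give $\mathfrak A$ the inner product $\int\langle f,g\rangle\,d\mu$. Closure under permutations implies that the orthogonal complement of an ideal is an ideal. So every ideal is a sum of minimal nonzero ideals.

Let $J$ be a minimal nonzero ideal. The products $\beta(f,g)$ with $f\in J$ and $g\in\mathfrak A$ span an ideal inside $J$. This ideal is nonzero: if $f(x)\ne0$ then $f(x)\notin G$, so $\beta(f(x),v)\neq0$ for some $\beta$ and some constant $v\in D$. These products therefore span $J$.

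If $J'$ is a different minimal ideal, every product of an element of $J$ with an element of $J'$ lies in $J\cap J'=0$. So for $f'\in J'$ and a suitable $\beta'$,
$$\int\langle\beta(f,g),f'\rangle\,d\mu=\int\langle\beta'(f,f'),g\rangle\,d\mu=0 .$$
Distinct minimal ideals are thus orthogonal. There are finitely many of them, and hence finitely many ideals.

*Ideals determine values.* For each $x\in X$, the set $J_x=\{f\in\mathfrak A:f(x)=0\}$ is an ideal. It contains the difference between $\sigma$ and the constant $\sigma x$. So $J_x=J_y$ implies $\sigma x=\sigma y$. ∎

*Proof of Theorem 1.1.* **Necessity.** Let $\Gamma$ be compressible, but not necessarily tempered. Every load is a combination of sections of elements of $V_k$, where $k$ is the largest number of terminals of a component. By Lemma 3.2, the loads span a finite-dimensional space. Choose a basis $\ell_1,\dots,\ell_r$ of this space consisting of loads, and put
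$$u_*=\sum_j\ell_j,\qquad \nu=\mu_{u_*},\qquad\Gamma'=\Gamma\cup\{\ell_1,\dots,\ell_r\}.$$
Every load is bounded by a multiple of $u_*$. All sections of a component are loads, so the component is a linear combination of products $\prod_i\ell_{j_i}(x_i)$. Since $U=1+u_*$ has all moments under $\nu$, the set $\Gamma'$ is tempered with respect to $\nu$.

Let $a\in X^q$ list the fixed signals used to define the $\ell_j$. Up to a constant, each $n$-terminal black box for $(\Gamma',\nu)$ is $F(x,a)$ for some $(n+q)$-terminal black box $F$ for $(\Gamma,\mu)$. To see this, attach $u_*$ to every hidden node and replace each $\ell_j$ by its defining network. So $(\Gamma',\nu)$ is compressible, and we apply the work above to it.

Let $T$ be a basis of $G$, viewed as a map $X\to\mathbb R^d$. Let $c=\sigma$, and let $C$ be its finite image. The Hoeffding decomposition and (2) give (a).

For (b), fix a load $u$. Put $v=u-u_*$, which lies in the space $V_1$ for $(\Gamma',\nu)$. Let $\nu_s$ be the probability measure proportional to
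$$e^{-sv}\nu\ \propto\ e^{-(1-s)u_*-su}\mu .$$
Since $u$ is bounded by a multiple of $u_*$, the moments of elements of $W$ under $\nu_s$ are finite and analytic in $s$ on an interval $(-\varepsilon,1)$. The $j$th derivative at $s=0$ of their cumulant $\kappa_{\nu_s}(w_1,\dots,w_m)$ is $(-1)^j\kappa_\nu(v,\dots,v,w_1,\dots,w_m)$, with $j$ copies of $v$.

By (1) and (2), all these derivatives vanish in two cases:

- $m\ge3$ and $w_1\in G$;
- $m=2$, $w_1\in G$ and $w_2\in D$.

In these cases the cumulant therefore vanishes for all $s\in[0,1)$. Thus, under $\nu_s$, the pair $(T,\sigma)$ has the same moments as a Gaussian vector paired with an independent copy of $\sigma$. That law has exponential moments, so it is determined by its moments. Hence $T$ is Gaussian and independent of $c$ under $\nu_s$.

As $s\to1$, dominated convergence gives $\nu_s\to\mu_u$ in total variation. Both properties pass to the limit.

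**Sufficiency.** Choose $o\in X$, and translate $T$ so that $To=0$. This affects only the one-variable terms in (a). The energy of any network has the form
$$H(x)=\sum_vu_v(x_v)+\sum_{v<w}\langle Tx_v,A_{vw}Tx_w\rangle+h(c\circ x).\tag{3}$$
Setting all variables but $x_v$ equal to $o$ gives a load that differs from $u_v$ by a function of $cx_v$. After changing $h$, we may assume that $u_v$ is this load. It then lies in the span of the finitely many functions obtained from members of $\Gamma$ by putting $x$ or $o$ in each argument.

Absorb the factor $e^{-u_v}$ into the measure at each hidden node. By (b), the remaining integral is the product of a finite sum and a convergent Gaussian integral. The sum depends only on the terminal values of $c$. The integral is the exponential of a quadratic polynomial in the terminal values of $T$. So $\blacksquare H$ is the sum of the terminal loads, a quadratic polynomial in the $Tx_v$, and a function of the $cx_v$. These range over a finite-dimensional space. ∎

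Call the signals **observable** if, whenever $x\ne x'$, replacing $x$ by $x'$ in some argument of some component changes it by a nonconstant function of the other arguments.

**Corollary 4.2.** *If $\Gamma$ is compressible and the signals are observable, then $(T,c)$ is injective, and every component has the form $Q(Tx_1,\dots,Tx_k)+h(cx_1,\dots,cx_k)$ with $Q$ a polynomial of degree at most two.*

*Proof.* Injectivity follows from (a). By the Lusin–Souslin theorem, $(T,c)$ is a Borel isomorphism onto its image. For a load $u$, the density $d\mu_u/d\mu$ is therefore the relative density of two equivalent laws, each a product of a Gaussian law and a finite law. So $u$ is a quadratic polynomial in $T$ plus a function of $c$. This holds almost everywhere, and hence everywhere by continuity. As in (3), the one-variable terms of a component may be taken to be loads. ∎

## 5. Minimisation gives quadratic forms or cuts

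Now let $\Gamma$ consist of passive components, and eliminate by minimisation. Black boxes are again passive. We write a two-terminal energy as a function of the potential difference.

Assume that the three-terminal black boxes span a finite-dimensional space $V$. Assume also that some component is nonzero, since otherwise there is nothing to prove.

**Proof strategy.** Series connection produces, in the limit, a power law $|v|^p$. If $p>1$, this gives voltage dividers. They act on $V$ by linear substitutions and force its elements to be polynomials. If $p=1$, a voltage divider would create infinitely many kinks, and we show that any component other than a cut energy yields one.

Modulo constants, every vector is a convex combination of vectors $v1_S$ with $v\ge0$. So for a nonzero component $E$, some function $\varphi(v)=E(v1_S)+E(-v1_S)$ is nonzero. This is an even two-terminal black box, and by convexity it tends to infinity with $|v|$.

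Let $\Gamma_n$ be the closure of the set of $n$-terminal black boxes under locally uniform convergence. For sequences of finite convex functions with finite limit, this is the same as pointwise convergence. The set $\Gamma_3$ spans $V$, and $\Gamma_2$ embeds in $\Gamma_3$.

**Lemma 5.1.** *(i) The black box of a network with $n\geq1$ terminals, built from members of the sets $\Gamma_k$, lies in $\Gamma_n$.*

*(ii) Let $n\le3$ and $H,F\in\Gamma_{n+m}$. Suppose that for each $x$ the function $H(x,\cdot)$ tends to infinity at infinity, and let $M(x)$ be its set of minimisers. Then $x\mapsto\min_{y\in M(x)}F(x,y)$ lies in the span of $\Gamma_n$.*

*Proof.* (i) The energy $H$ is a locally uniform limit of black boxes $H_j$. Put $\Phi=\sum_i\varphi(y_i-x_1)$, summed over the hidden nodes. For fixed $x$ and $\varepsilon>0$, the minimisers of $H_j+\varepsilon\Phi$ stay bounded. So $\blacksquare(H_j+\varepsilon\Phi)\to\blacksquare(H+\varepsilon\Phi)$ pointwise. Now let $\varepsilon\to0$.

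(ii) As $t\to\infty$, minimisers of $tH+F$ accumulate only in $M(x)$. The function in question is therefore the pointwise limit of $\blacksquare(tH+F)-t\,\blacksquare H$. ∎

By convexity, $m$ copies of $\psi\in\Gamma_2$ in series have black box $m\psi(v/m)$. Hence
$$\psi(v)\in\Gamma_2\ \Longrightarrow\ \psi(v/m)\in\Gamma_2\qquad(m=1,2,\dots).\tag{4}$$

**Lemma 5.2.** *For some $p\ge1$, the function $|v|^p$ lies in $\Gamma_2$.*

*Proof.* The even members of $\Gamma_2$ form a nonzero closed pointed convex cone in a finite-dimensional space. By (4), the commuting injective linear maps $\psi(v)\mapsto\psi(v/2)$ and $\psi(v)\mapsto\psi(v/3)$ preserve it.

Brouwer's theorem, applied to a compact base of the cone, gives an eigenvector of the first map in the cone. Applying it again within that eigenspace gives a common eigenvector $\psi$. Thus $\psi(2^i3^j)=2^{ip}3^{jq}\psi(1)$ for some $p,q$ and all integers $i,j$.

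Since $\psi$ is nonzero and nondecreasing on $[0,\infty)$, we have $\psi(1)>0$ and $p=q$. The numbers $2^i3^j$ are dense in $(0,\infty)$, so $\psi(v)=\psi(1)|v|^p$. Convexity gives $p\ge1$. ∎

**Lemma 5.3.** *If $p>1$, every member of every $\Gamma_k$ is a quadratic form.*

*Proof.* The unique minimiser of $s|y-x_i|^p+t|y-x_j|^p$ is $(1-\lambda)x_i+\lambda x_j$, and every $\lambda\in(0,1)$ occurs for some $s,t>0$. By Lemma 5.1(ii), $V$ is stable under substituting this average for $x_i$.

Use the coordinates $a=x_1-x_3$ and $b=x_2-x_3$. Then $V$ is stable under the substitutions
$$(a,b)\mapsto((1-\lambda)a,\,b),\qquad(a,b)\mapsto((1-\lambda)a+\lambda b,\,b).$$
They act injectively on $V$, hence bijectively. So $V$ is stable under the group they generate, which contains the dilation $(2a,b)$ and all shears $(a+sb,b)$.

The shears act on $V$ as a continuous one-parameter group $e^{sN}$. Conjugating by the dilation shows that $N$ is similar to $2N$, so $N$ is nilpotent. Each $F\in V$ is therefore a polynomial of degree less than $\dim V$ in $a$, for each $b\ne0$, and by continuity also for $b=0$. The same holds with $a$ and $b$ exchanged. So $V$ consists of polynomials, and $p$ is an even integer.

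Next, write the terminal potentials, modulo constants, as $(a,-a,b)$. The star
$$F_t(a,b)=\min_y\big[(y-a)^p+(y+a)^p+t(y-b)^p\big]$$
lies in $V$ for $t\ge0$. For $a\ne0$, the implicit function theorem gives
$$F_t=2a^p+tb^p-t^2\,\frac{p\,b^{2p-2}}{4(p-1)a^{p-2}}+O(t^3).$$
Taking second differences in $t$ shows that $b^{2p-2}/a^{p-2}$ agrees on $\{a\ne0\}$ with an element of $V$. Hence $p=2$.

Let $E\in\Gamma_k$ and $\alpha,\beta\in[0,\frac12]^k$. Each potential $y_i=x_3+\alpha_i(x_1-x_3)+\beta_i(x_2-x_3)$ is a convex combination of $x_1,x_2,x_3$, so it is the unique minimiser of a quadratic star. By Lemma 5.1(ii), $E(a\alpha+b\beta)$ is a polynomial in $a,b$. Adding constants to $\alpha,\beta$ and rescaling extends this to all $\alpha,\beta\in\mathbb R^k$. So every member of $\Gamma_k$ is polynomial on every plane through $0$.

Apply this to $E_t(x)=\min_y\big[E(y)+t\|x-y\|^2\big]\in\Gamma_k$. Since $0\le E_t(x)\le t\|x\|^2$, its restriction to each such plane is a quadratic form. So $E_t$ is continuous and obeys the parallelogram law, and is a quadratic form. Finally, $E_t\to E$ pointwise as $t\to\infty$. ∎

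**Lemma 5.4.** *If $p=1$, every member of every $\Gamma_k$ is a cut energy.*

*Proof.* *Two terminals.* Let $\psi\in\Gamma_2$, with right derivative $\psi'$. For $t>0$, the function $\min_y[\psi(y)+t|v-y|]$ lies in $\Gamma_2$ and has right derivative $\min(\psi',t)$ on $[0,\infty)$. The matrix $(\min(t_i,t_j))$ is invertible for distinct positive $t_i$, so $\psi'$ takes only finitely many values there.

If $\psi$ had a kink in $(0,\infty)$, the functions in (4) would have distinct last kinks, and would be linearly independent. Thus every member of $\Gamma_2$ is linear on $[0,\infty)$.

*Reduction to a simplex.* Let $E\in\Gamma_k$. We have just shown that $E(v1_S)=vE(1_S)$ for $v\ge0$. It therefore suffices to prove that, for each $v>0$ and each ordering of the variables, $E$ is affine on the simplex
$$\Delta=\{y:0\le y_1\le\dots\le y_k\le v\}.$$

Suppose it is not. Let $\ell$ be the affine function agreeing with $E$ at the vertices. By convexity, $E-\ell$ is negative somewhere on $\Delta$. The convex conjugate of $E|_\Delta$ is differentiable almost everywhere. So after a small change of $\ell$, the function $E-\ell$ has a unique minimiser $y^*$ on $\Delta$, and $y^*$ is not a vertex. Hence $y_j^*=\lambda v$ for some $j$ and some $\lambda\in(0,1)$.

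*Building a voltage divider.* Choose $\alpha_i,\beta_i\geq0$ such that $\beta_i-\alpha_i$ is the coefficient of $y_i$ in $\ell$. Put
$$H(a,b,y)=E(y)+\sum_i\big(\alpha_i|y_i-a|+\beta_i|b-y_i|\big)+R\big(|y_1-a|+|y_2-y_1|+\dots+|b-y_k|\big).$$
At $(a,b)=(0,v)$, this is $E-\ell$ plus a constant on $\Delta$. Off $\Delta$, the last bracket exceeds $v$ by at least a fixed positive multiple of the distance to $\Delta$. The other terms are Lipschitz near $\Delta$. So for large $R$, the point $y^*$ is a strict local minimiser, and by convexity the only minimiser.

For general $a<b$, the values of $y_j$ at the minimisers form a compact interval $J$. Apply Lemma 5.1(ii) with $F=|y_j-a|$ and with $F=|b-y_j|$. It shows that the distances from $a$ and $b$ to $J$ are proportional to $b-a$. Evaluating at $(0,v)$ gives
$$\operatorname{dist}(a,J)=\lambda(b-a),\qquad\operatorname{dist}(b,J)=(1-\lambda)(b-a).$$
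These equations force $J=\{a+\lambda(b-a)\}$.

By Lemma 5.1(ii) again, the restriction of $V$ to $\{(a,b,z):a<b\}$ is stable under the substitution $b\mapsto a+\lambda(b-a)$. It contains $|z-b|$, and hence $|z-a-\lambda^m(b-a)|$ for all $m\geq0$. These functions are linearly independent, which is a contradiction. ∎

*Proof of Theorem 1.2.* Clearly (1) implies (2), and Lemmas 5.2–5.4 show that (2) implies (3).

Nonnegative quadratic forms are closed under addition, renaming and partial minimisation, so they are compressible.

Cut energies are closed under addition and renaming. Let $H$ be one, with set function $h$, and let $B$ be the set of terminals. Put $g(A)=\min\{h(S):S\cap B=A\}$. The integral formula for $H$ gives
$$\blacksquare H(x)\ge\int g(\{i:x_i>s\})\,ds.$$
The reverse inequality holds because $\blacksquare H$ is sublinear, is invariant under adding constants, and satisfies $\blacksquare H(1_A)\le g(A)$. So $\blacksquare H$ is a cut energy, and it depends linearly on the $2^{|B|}$ numbers $g(A)$. ∎

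## 6. Steady states give cascades

Let the signals lie near $0\in\mathbb R^d$. A **flow component** with $k$ terminals is an analytic germ $F=(F_1,\dots,F_k)\colon(\mathbb R^d)^k\to(\mathbb R^d)^k$ with $F(0)=0$. Here $F_i$ is the flow into the $i$th terminal. In a network, flows are multiplied by strengths and added at each node.

A network is **regular** if the Jacobian of the flows at the hidden nodes, with respect to the hidden signals, is invertible at $0$. Setting those flows to zero then determines the hidden signals. The black box is the resulting germ from terminal signals to terminal flows. This is the local form of the steady-state semantics of [BP17]. Compressibility refers to regular networks.

Call $\Gamma$ **nondegenerate** if some two-terminal black box $F$ has both $\partial_1F_1(0)$ and $\partial_2F_1(0)$ invertible. Any stock containing a diffusive link for all $d$ coordinates qualifies.

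Call $\Gamma$ a **cascade** if the coordinates of $\mathbb R^d$ have positive integer weights $w_1,\dots,w_d$ such that the $a$th coordinate of every $F_i$ is a polynomial of weighted degree at most $w_a$. A **change of coordinates** consists of one invertible analytic germ fixing $0$, applied to all signals, together with a replacement $F_i\mapsto g(x_i)F_i$ for one invertible analytic matrix $g$. It preserves regularity, steady states and compressibility.

**Proof strategy.** We study the substitutions that preserve the span of the black boxes. In suitable coordinates they form vector spaces of polynomials closed under composition, and this forces a triangular structure. The passage to multilinear operations is in the spirit of Lazard's analysers [Laz55].

Assume $\Gamma$ is compressible. Consider black boxes with terminals $y,x_1,\dots,x_n$ and one further terminal held at $0$. Let $\mathcal V_n$ be the span of their flows $F(y;x_1,\dots,x_n)$ into $y$. These finite-dimensional spaces are stable under renaming the $x_i$ and setting them to $0$.

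Let $\mathcal C_n$ be the set of analytic germs $\zeta\colon(\mathbb R^d)^n\to\mathbb R^d$, with $\zeta(0)=0$, such that for all $m$,
$$F(y;z,x,x')\in\mathcal V_{1+n+m}\ \Longrightarrow\ F(y;\zeta(x),x,x')\in\mathcal V_{n+m}.$$
The sets $\mathcal C_n$ contain $0$ and the projections. They are closed under composition, and under coefficientwise limits that are analytic. If $\zeta\in\mathcal C_1$ is invertible, substituting it in one variable acts injectively on each $\mathcal V_m$, hence bijectively. So $\zeta^{-1}\in\mathcal C_1$.

**Lemma 6.1.** *If $G(z;x)\in\mathcal V_n$ and $\partial_zG(0)$ is invertible, then the solution $z=\zeta(x)$ of $G=0$ lies in $\mathcal C_n$.*

*Proof.* Write $G=\sum_lb_l^0G_l$, where each $G_l$ comes from a single network. By linearity we may suppose that $F(y;z,x,x')$ also comes from a single network. Let $P$ be the flow of that network into $z$.

Connect it to $b_l$ copies of the network for each $G_l$, and hide $z$. The steady-state equation at $z$ is
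$$\sum_lb_lG_l(z;x)+P=0.$$
Its Jacobian determinant $J(b)$ at $0$ is a polynomial in $b$, and is nonzero at large multiples of $b^0$. For real $b$ with $J(b)\neq0$, let $\zeta_b$ be the solution. Each Taylor coefficient of $F(y;\zeta_b,x,x')$ is a polynomial in $b$ divided by a power of $J(b)$.

When the $b_l$ are nonnegative integers and $J(b)\ne0$, the network is regular, so this germ lies in $\mathcal V_{n+m}$. Such points $b$ are Zariski dense. Applying tests, we conclude that the germ lies in $\mathcal V_{n+m}$ whenever $J(b)\ne0$. Take $b=sb^0$ and let $s\to\infty$. Then $\zeta_b\to\zeta$ coefficientwise. ∎

*Proof of Theorem 1.3.* **Finding addition.** Let $\Gamma$ be compressible and nondegenerate. Choose $G(z;x)\in\mathcal V_1$ with both partial derivatives invertible at $0$. Its solution $\zeta$ is invertible, so $K(z;x)=G(z;\zeta^{-1}x)$ lies in $\mathcal V_1$ and satisfies $K(x;x)=0$.

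Solving $K(z;x_1)+K(z;x_2)=0$ gives a germ $\theta\in\mathcal C_2$ with linear part $(x_1+x_2)/2$. By Poincaré's linearisation theorem, an analytic germ with linear part $x/2$ is analytically conjugate to $x/2$. Choose coordinates in which $\theta(x,0)=x/2$. Then $x/2$ and $2x$ lie in $\mathcal C_1$, and
$$x_1+x_2=\lim_{j\to\infty}2^{j+1}\theta(2^{-j}x_1,2^{-j}x_2)\in\mathcal C_2 .$$
The condition $rx\in\mathcal C_1$ is a family of polynomial equations in $r$. It holds for all $r=2^j$, and hence for all real $r$. So each $\mathcal C_n$ is a vector space.

**Finding weights.** For $\eta\in\mathcal C_n$, the germ $G(0;\eta(x))$ lies in a fixed finite-dimensional space, and it vanishes at $0$ to the same order as $\eta$. So nonzero elements of $\mathcal C_n$ have bounded order of vanishing. By dilating, taking limits and subtracting, we see that $\mathcal C_n$ contains the homogeneous parts of its elements. It therefore consists of polynomials of bounded degree.

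By polarisation, every element of $\mathcal C_n$ is a sum of terms $\omega(x_{i_1},\dots,x_{i_m})$ with $\omega\in\mathcal C_m$ multilinear. If $\omega(e_{a_1},\dots,e_{a_m})\ne0$ for some basis vectors, then $\omega(x_{a_1},\dots,x_{a_m})$ is a nonzero element of $\mathcal C_d$ of degree $m$. So the number of arguments of a nonzero $\omega$ is bounded.

Let $A_m\subseteq\mathbb R^d$ be the span of the values of all such $\omega$ with at least $m$ arguments. Then $\mathbb R^d=A_1\supseteq A_2\supseteq\cdots$ is eventually zero. Closure under composition gives
$$\omega(A_{m_1},\dots,A_{m_r})\subseteq A_{m_1+\dots+m_r}.$$
Choose a basis adapted to this filtration, and let $w_a$ be the largest $m$ with $e_a\in A_m$. The $a$th coordinate of every element of $\mathcal C_n$ then has weighted degree at most $w_a$.

**Recovering the flows.** Let $F_i(z;x)$ be a flow of a component with $k$ terminals. For small $\varepsilon$, the solution of $K(z;u)+\varepsilon F_i(z;x)=0$ lies in $\mathcal C_k$, and it equals $u$ when $\varepsilon=0$. Its derivative at $\varepsilon=0$ also lies in $\mathcal C_k$. This derivative is $-g(u)F_i(u;x)$, where $g(u)=\big(\partial_zK(u;u)\big)^{-1}$. So multiplying all flows by $g$ makes $\Gamma$ a cascade.

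**The converse.** In a cascade, the flows of weight $w$ are linear in the signals of weight $w$, plus polynomials in signals of smaller weight. The Jacobian of a regular network is therefore block triangular, with invertible diagonal blocks. By induction on $w$, the hidden signals of weight $w$ are polynomials of weighted degree at most $w$ in the terminal signals. So are the terminal flows of weight $w$. All black boxes thus have degree at most $\max_aw_a$. ∎

## 7. Examples

### 7.1. Spin systems and graphical models

Let $X$ be compact and connected, as in the XY and Heisenberg models. A bounded Gaussian vector is constant, and so is a continuous map from $X$ to a finite set. By Theorem 1.1, a compressible $\Gamma$ can contain only sums of one-variable functions. Bounded components are tempered, so Lemma 3.3 gives more. As soon as there is a genuine interaction, even the two-terminal black boxes admit no finite summary.

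The independence in Theorem 1.1 is a real restriction. Let $X=\mathbb R\times\{\pm1\}$, with a Gaussian coordinate $x$ and a sign $s$, and take the component $(x_1-s_2)^2$. Its differences in the first signal are bounded functions of the second. If (a) and (b) held, the bilinear term in (a) would therefore reduce to one-variable terms. Then $x_1s_2$ would be bounded modulo one-variable terms, which is false. So this single coupling between a Gaussian variable and a bit destroys compressibility.

### 7.2. Nonlinear resistors

**Corollary 7.1.** *Let $\Gamma$ be a finite set of passive two-terminal components. Under minimisation, the following are equivalent.*

1. *All three-terminal $\Gamma$-networks have equivalent $\Gamma$-networks of bounded size.*
2. *The same holds for every fixed number of terminals.*
3. *All members of $\Gamma$ have the form $av^2$, or all have the form $a\max(v,0)+b\max(-v,0)$.*

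*Proof.* Proposition 2.1 and Theorem 1.2 show that (1) implies (3), and (2) implies (1) trivially. For quadratic laws, (2) is Kron reduction.

For cut energies we use the argument of [HKNR98]. Choose a minimising set for each of the $2^n$ values $g(A)$, and merge nodes that belong to exactly the same chosen sets. This preserves $g$ and leaves at most $2^{2^n}$ nodes. Parallel copies of a component can then be combined. ∎

Three terminals cannot be lowered to two, here or in Theorem 1.2. For the law $|v|^p$, every two-terminal black box is a multiple of $|v|^p$.

### 7.3. Reaction networks

With one species, a cascade is linear, so Theorem 1.3 leaves only linear systems in other coordinates. With two species there are nonlinear examples. Let $A$ and $B$ diffuse and decay linearly, and allow the reaction $2A\to2A+B$ with mass-action kinetics. This is a cascade with weights $1$ and $2$. Every regular network, whatever its size, then has a black box of degree at most two.

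Three cases lie outside our theorems and are not settled here: marginalisation with hard constraints (infinite energies), minimisation of general convex energies with vector-valued potentials, and degenerate flow components.

## A. Appendix

We prove Lemma 3.2 by studying long chains. Recovering an interaction from its chains is a standard device for finite signal sets, known as stretching [DG00]. Here we must also continue analytically in the length of the chain.

*Proof of Lemma 3.2.* The case $n=1$ is trivial. Let $F(x,y)$ be a black box with $x\in X$ and $y\in X^{n-1}$. Since $V_n$ is finite-dimensional and stable under permutations, it suffices to show that $F$ has **finite rank**, meaning that it is a finite sum of products $f(x)g(y)$.

**Chains.** The kernel $K=e^{-F}$ takes values in $(0,1]$. It defines a Hilbert–Schmidt operator, with nonzero singular values $1\ge s_0\ge s_1\ge\cdots$ and bounded continuous singular functions $\phi_j(x)$, $\chi_j(y)$. By Jentzsch's theorem for strictly positive kernels, $s_0$ is simple, and we may take $\phi_0,\chi_0>0$. For $\operatorname{Re}z\ge1$, define in $L^2$
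$$K_z(x,y)=\sum_js_j^z\,\phi_j(x)\chi_j(y).$$
Bessel's inequality gives $\sum_js_j^2|\phi_j(x)\chi_j(y)|\le1$, so the series converges uniformly when $\operatorname{Re}z\ge2+\varepsilon$.

For $z=2m+1\ge3$, the function $K_z$ is the kernel of $(KK^{\mathsf T})^mK$. Thus $-\log K_z$ is the black box of a chain of $z$ copies of $F$, and it lies in $V_n$.

**Long chains.** Put $a_j=\phi_j\chi_j/(\phi_0\chi_0)$. At each point of $X^n$, for $\operatorname{Re}z$ large, expanding the logarithm gives an absolutely convergent series
$$\log K_z=z\log s_0+\log\phi_0+\log\chi_0+\sum_\rho\rho^z\,b_\rho .\tag{5}$$
Here $\rho$ runs over the nonempty finite products of the ratios $s_j/s_0<1$. These products accumulate only at $0$, and each arises in finitely many ways. So each $b_\rho$ is a polynomial in the $a_j$, and has finite rank.

Apply to (5) a test vanishing on $V_n$, and let $z\to\infty$ through odd integers. Comparing leading terms successively shows that the test kills $\log\phi_0+\log\chi_0$ and every $b_\rho$. These functions and the constants therefore span a subspace $V'\subseteq V_n$ consisting of functions of finite rank. It remains to show that $F\in V'$.

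**Returning to length one.** The map $z\mapsto K_z\in L^2$ is holomorphic on $\operatorname{Re}z>1$. So its Taylor coefficients $k_m$ at $z=4$ satisfy $\sum_m\|k_m\|_2\,r^m<\infty$ for every $r<3$. Consequently, for all $p$ in a set $\Omega\subseteq X^n$ of full measure, the function $z\mapsto K_z(p)$ extends holomorphically to
$$\mathcal O=\{\operatorname{Re}z>2\}\cup\{|z-4|<3\}.$$
For each $z\in\mathcal O$, this extension represents $K_z$. Since $K_z\to K$ in $L^2$ as $z\downarrow1$, we may shrink $\Omega$ so that $K_{z_l}(p)\to K(p)$ on $\Omega$ along some sequence $z_l\downarrow1$.

Let $\sum c_i\delta_{p_i}$ be a test supported in $\Omega$ and vanishing on $V'$. The function $\sum c_i\log|K_z(p_i)|$ is harmonic on $\mathcal O$ minus a discrete set, and by (5) it vanishes for $\operatorname{Re}z$ large. It therefore vanishes throughout that connected domain. Passing to the limit along $z_l$ gives $\sum c_iF(p_i)=0$.

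So $F$ agrees on $\Omega$ with an element of $V'$. Both functions are continuous and $\Omega$ is dense, so $F\in V'$. ∎
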